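\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Bursting Dynamics of Resonant Euler Systems\\
without Elliptic Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A resonant triad of Beltrami waves in a rapidly rotating cylinder of ideal
fluid obeys the equations of a free rigid body. Golse, Mahalov and Nicolaenko
showed that the $\mathbf{H}^3$ norm bursts along certain orbits of this system,
and estimated the size of the burst and the time it takes. We give a short
proof of their theorem. Conservation of energy gives the size. The time comes
from one quotient of affine functions of the amplitudes, whose logarithm
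increases at an almost constant rate. The argument treats all the norms
$\mathbf{H}^s$, $s>0$, at once, and gives exact leading constants. These improve
both constants in the $\mathbf{H}^3$ theorem, and correct those in its companion
for the enstrophy.
\end{abstract}

%-------------------------------------------------
\section{Introduction}
%-------------------------------------------------

The growth of vorticity governs the regularity of solutions to the 3D
incompressible Euler equations \cite{B-K-M},
\begin{equation}\label{euler}
\partial_t\mathbf{V}+\curl\mathbf{V}\times\mathbf{V}+\nabla\pi=0,
\qquad \nabla\cdot\mathbf{V}=0 .
\end{equation}
Conservation of energy and helicity does not prevent such growth, since both
laws allow energy to pass from a large scale to two small scales of opposite
polarity. The simplest model of this transfer involves three eigenfields of the
curl, with eigenvalues $\lambda>\mu>\nu$ and real amplitudes $p,q,r$:
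\begin{equation}\label{top}
\begin{aligned}
\dot p+(\mu-\nu)qr&=0,\\
\dot q+(\nu-\lambda)rp&=0,\\
\dot r+(\lambda-\mu)pq&=0.
\end{aligned}
\end{equation}
These are the equations of a free rigid body, and the transfer is the
instability of rotation about the middle axis \cite{Ar}, \cite{Wa}.

Golse, Mahalov and Nicolaenko \cite{G-M-N}, building on \cite{M-N-B-G},
obtained (\ref{top}) as a resonant limit of (\ref{euler}) in cylinders, for data
with uniformly large vorticity. Their bursting theorem
\cite[Theorem 3.9]{G-M-N} concerns (\ref{top}) when $\nu\sim-\lambda$ and
$\rho=\lambda/|\mu|$ is large. Suppose that the squared $\mathbf{H}^3$ norm $W$
is initially shared equally by $p$ and $q$. The theorem says that $W$ is
multiplied by at least $\frac14\rho^6$ within the time
$6\mu^2W(0)^{-1/2}\rho^{-1}\ln\rho$.

The proof in \cite{G-M-N} inverts a Vandermonde matrix to obtain a second order
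equation for the enstrophy, locates the roots of the associated cubic, and
writes the half-period as an elliptic integral. It then quotes the behavior of
that integral as the modulus tends to one. The classical alternative is Jacobi's
solution of (\ref{top}) in elliptic functions, followed by the formula
$K(k)\sim\ln(4/\sqrt{1-k^2})$; see \cite[\S37]{La-Li} and
\cite[Chapter XXII]{Wh-Wa}, and \cite{P-D-W-P-D} for a recent use. Both routes
first integrate the system and then analyze a singular integral.

The proof below needs neither step. When $q$ vanishes, all the energy sits in
the two high modes, so every Sobolev norm is known to leading order at that
instant. To find the instant, we rescale $(p,q,r)$ to variables $(X,Y,Z)$ for
which $X^2+Y^2=B^2$ is constant, and observe that
\[
\frac{d}{dt}\ln\frac{X+Z}{B+Y}=B-\frac{X(X-Z)}{B+Y}.
\]
The last term is negligible from $t=0$ up to the zero of $q$. Thus one
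integration covers both the linear instability and its nonlinear saturation.

The ingredients have classical origins. Arguing from the differential system and
its two quadratic integrals is the approach to Jacobi's functions taken by Meyer
\cite{Me}. The identity $\frac{d}{dt}\ln(X+Z)=Y$ underlies the usual logarithmic
primitive of $\mathrm{sn}$. On the separatrix, our quotient reduces to the
half-angle tangent familiar from the pendulum. Our contribution is to use this
quotient off the separatrix, and so to obtain the bursting theorem from
elementary calculus alone.

Section 2 fixes the setting. Section 3 contains the statements and their complete
proofs, which use no result from the works cited. Like Theorem 3.9 of
\cite{G-M-N}, our theorem is about the system (\ref{top}). The approximation of
(\ref{euler}) by resonant systems is a separate result, which \cite{G-M-N} quotes
from \cite{M-N-B-G}; it is neither used nor reproved here.

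%-------------------------------------------------
\section{Resonant triads of vorticity waves}
%-------------------------------------------------

Consider a cylinder of radius $1$ and axial period $2\pi/\alpha$. The
eigenfields $\mathbf{\Phi}_n$ of the curl which are tangent to the wall are
indexed by radial, azimuthal and axial wave numbers $n=(n_1,n_2,n_3)$. Let
$\lambda_n$ be the signed eigenvalue. A triad $(k,m,n)$ is strictly resonant if
\begin{equation}\label{res}
\pm\frac{k_3}{\lambda_k}\pm\frac{m_3}{\lambda_m}\pm\frac{n_3}{\lambda_n}=0,
\quad n_2=k_2+m_2,\quad n_3=k_3+m_3,\quad k_3m_3n_3\neq0 .
\end{equation}
In \cite[Section 3]{G-M-N}, system (\ref{top}) describes an isolated triad of
this kind on a real invariant manifold, with
$(\lambda,\mu,\nu)=(\lambda_k,\lambda_m,\lambda_n)$. The coupling coefficient
$C_{kmn}$ of the triad is absorbed there into the time variable, and we keep that
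convention.

The energy and the squared $\mathbf{H}^s$ norm of an orbit are
\begin{equation}\label{norms}
E=p^2+q^2+r^2,\qquad
W_s=|\lambda|^{2s}p^2+|\mu|^{2s}q^2+|\nu|^{2s}r^2 .
\end{equation}
We write $W=W_3$, and $\Xi=W_1$ for the enstrophy. The three coefficients in
(\ref{top}) add up to zero. Hence $E$ is constant and solutions are global.

Asymptotic statements refer to an arbitrary sequence of triples
$(\lambda,\mu,\nu)$ and of initial data, and $f\sim g$ means $f/g\to1$. The
regime of \cite{G-M-N} is
\begin{equation}\label{regime}
\lambda>\mu>\nu,\qquad \mu\neq0,\qquad
\rho=\lambda/|\mu|\to+\infty,\qquad \nu\sim-\lambda .
\end{equation}
No condition is placed on the size of $\mu$ or of the data. The Appendix, which
is not needed for the proofs, exhibits resonant triads satisfying (\ref{regime})
and comments on the unit of time.

%-------------------------------------------------
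\section{Bursting dynamics: the $SO(3)$ case}
%-------------------------------------------------

\begin{thm}\label{main} (Bursts in $\mathbf{H}^s$).
Fix $s>0$ and assume (\ref{regime}). Let $(p,q,r)$ be a nonzero solution of
(\ref{top}) with
\begin{equation}\label{data}
\lambda^{2s}p(0)^2\sim\tfrac12W_s(0),\qquad
|\mu|^{2s}q(0)^2\sim\tfrac12W_s(0).
\end{equation}
Then, far enough along the sequence, $q$ has a first positive zero $T$, and
\begin{gather}
W_s(T)\ \sim\ \sup_{t\in\mathbf{R}}W_s(t)\ \sim\ \tfrac12\,\rho^{2s}\,W_s(0),
\label{size}\\
T\ \sim\ \frac{s\sqrt2}{\sqrt{W_s(0)}}\,|\mu|^{s-1}\,\frac{\ln\rho}{\rho}.
\label{time}
\end{gather}
\end{thm}

Since $\frac12>\frac14$ and $3\sqrt2<6$, the case $s=3$ contains Theorem 3.9 of
\cite{G-M-N}, with $t^*=T$:

\begin{cor}\label{H3} (Bursts in $\mathbf{H}^3$).
Assume (\ref{regime}), and (\ref{data}) with $s=3$. Far enough along the
sequence, there is a time $t^*$ with
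\[
W(t^*)\geq\frac14\Big(\frac{\lambda}{\mu}\Big)^6W(0),\qquad
0<t^*\leq\frac{6}{\sqrt{W(0)}}\,\mu^2\,\frac{\ln\rho}{\rho}.
\]
\end{cor}

The case $s=1$ reads as follows.

\begin{cor}\label{ens} (Bursts of the enstrophy).
Assume (\ref{regime}), and (\ref{data}) with $s=1$. Then
\[
\Xi(T)\sim\sup_{t\in\mathbf{R}}\Xi(t)\sim\tfrac12\rho^2\,\Xi(0),\qquad
T\sim\frac{\sqrt2}{\sqrt{\Xi(0)}}\,\frac{\ln\rho}{\rho}.
\]
\end{cor}

\begin{rem}
Theorem 3.11 of {\em\cite{G-M-N}} has the same orders in $\rho$, with constants
$1$ and $1/\sqrt2$ in place of $\frac12$ and $\sqrt2$. Those two constants cannot
be kept; see Remark \ref{constants}.
\end{rem}

We turn to the proof of Theorem \ref{main}. Put $a=\mu-\nu$, $b=\lambda-\mu$,
$c=\lambda-\nu$, which are positive, and
\begin{equation}\label{scale}
X=\sqrt{bc}\;p,\qquad Y=\sqrt{ab}\;q,\qquad Z=-\sqrt{ac}\;r .
\end{equation}
System (\ref{top}) becomes
\begin{equation}\label{XYZ}
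\dot X=YZ,\qquad \dot Y=-ZX,\qquad \dot Z=XY .
\end{equation}
A subscript $0$ will denote a value at $t=0$.

\begin{lem}\label{clock}
Let $(X,Y,Z)$ solve (\ref{XYZ}) with $|Z_0|<X_0<Y_0$, and let
$B=(X_0^2+Y_0^2)^{1/2}$. Then $Y$ has a first positive zero $T$, and
\begin{equation}\label{bounds}
\frac1B\,\ln\frac{B}{X_0+Z_0}\ \leq\ T\ \leq\
\frac{1}{B-2X_0^2/B}\,\ln\frac{4B}{X_0+Z_0}.
\end{equation}
\end{lem}

\textit{Proof.} The quantities $X^2+Y^2=B^2$ and $X^2-Z^2>0$ are conserved, so
$|Z|<X\leq B$ at all times. Let $[0,T)$, $T\leq\infty$, be the maximal interval
on which $Y>0$. On this interval,
\[
F=\frac{X+Z}{B+Y}
\]
satisfies $0<F\leq2$. Since $\dot X+\dot Z=Y(X+Z)$ and $B-Y=X^2/(B+Y)$,
\begin{equation}\label{key}
\frac{d}{dt}\ln F=Y+\frac{XZ}{B+Y}=B-\frac{X(X-Z)}{B+Y}.
\end{equation}
The numerator $X(X-Z)$ is positive, starts below $2X_0^2$, and has derivative
$-Y(X-Z)^2\leq0$. Therefore
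\begin{equation}\label{rate}
0<B-\frac{2X_0^2}{B}\leq\frac{d}{dt}\ln F\leq B\qquad\mbox{on }[0,T).
\end{equation}
As $F$ is bounded, $T$ is finite. At $t=T$ we have $Y=0$, $X=B$ and
$-ZX=\dot Y\leq0$, so $Z\geq0$. Thus
\[
1\leq F(T)\leq2,\qquad\mbox{while}\qquad
\frac{X_0+Z_0}{2B}\leq F(0)\leq\frac{X_0+Z_0}{B}.
\]
Integrating (\ref{rate}) from $0$ to $T$ gives (\ref{bounds}).
$\ \ \blacksquare$
\medskip

\textit{Proof of Theorem \ref{main}.} Changing the signs of any two unknowns
preserves (\ref{top}), so we may take $p_0,q_0>0$. By (\ref{data}),
$|\nu|^{2s}r_0^2=o(W_s(0))$, and hence
\[
r_0=o(p_0),\qquad q_0/p_0\sim\rho^s,\qquad
E\sim q_0^2\sim\tfrac12|\mu|^{-2s}W_s(0).
\]
By (\ref{regime}), $a\sim b\sim\lambda$ and $c\sim2\lambda$, so that
\[
Z_0=o(X_0),\qquad Y_0/X_0\sim\rho^s/\sqrt2,\qquad B\sim Y_0\sim\lambda q_0 .
\]
Lemma \ref{clock} therefore applies far enough along the sequence. Both of its
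bounds are equivalent to $s\ln\rho/(\lambda q_0)$, which proves (\ref{time}).

Since $q(T)=0$, we have $p(T)^2+r(T)^2=E$. Consequently
\[
\min(\lambda,|\nu|)^{2s}E\ \leq\ W_s(T)\ \leq\ \sup_tW_s(t)\ \leq\
\max(\lambda,|\nu|)^{2s}E .
\]
Both ends are equivalent to $\lambda^{2s}E\sim\frac12\rho^{2s}W_s(0)$, which
proves (\ref{size}). $\ \ \blacksquare$

\begin{rem}\label{constants}
Take $s=1$ and normalize $\Xi(0)=1$. As printed, {\em\cite[Theorem 3.11]{G-M-N}}
asserts that $\Xi$ reaches $\rho^2$ by the time $t_1=\ln\rho/(\sqrt2\rho)$. By
Corollary \ref{ens}, for large $\rho$ this value is never reached. The time $t_1$
is also too short for any burst of order $\rho^2$. Indeed $\dot X=YZ\leq BX$
gives $|Z|<X\leq X_0e^{Bt}$ for $t\geq0$, and here $X_0\sim1$ and
$Bt_1\sim\frac12\ln\rho$. Since $\mu^2q^2\leq\mu^2E\leq1$ and
$\lambda^2p^2+\nu^2r^2=O(X^2)$, we get $\Xi\leq\rho^{1+o(1)}$ on $[0,t_1]$.
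\end{rem}

\begin{rem}
If $-\nu/\lambda$ only stays in a compact subset of $(0,\infty)$, then $a,b,c$
are still comparable to $\lambda$. The same proof gives (\ref{size}) and
(\ref{time}) up to factors bounded above and below.
\end{rem}

\begin{rem}
When $Z_0=0$, the classical formula for the zero of $Y$ is $T=K(Y_0/B)/B$. So
Lemma \ref{clock} proves, in passing, the logarithmic growth of $K$ which the
earlier arguments take as an input. Sharper inequalities for $K$ itself are
known; see {\em\cite{Ca-Gu}, \cite{Q-V-V}}.
\end{rem}

%-------------------------------------------------
\renewcommand{\theequation}{A-\arabic{equation}}
\setcounter{equation}{0}
\section*{\small APPENDIX}
%-------------------------------------------------

{\bf Resonant triads.} We check that (\ref{res}) and (\ref{regime}) can hold
together, with $\alpha$ and $\mu$ bounded; compare \cite[Lemma 3.7]{G-M-N}. Let
$j$ be a positive zero of the Bessel function $J_1$, let $\ell\neq0$ be an
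integer, and let $\Lambda=\pm(j^2+\alpha^2\ell^2)^{1/2}$. In cylindrical
coordinates $(\varrho,\theta,z)$, the standard axisymmetric field
\[
\mathbf{\Phi}=\big(-i\alpha\ell J_1(j\varrho),\ \Lambda J_1(j\varrho),\
jJ_0(j\varrho)\big)\,e^{i\alpha\ell z}
\]
is tangent to the wall $\varrho=1$. It satisfies
$\curl\mathbf{\Phi}=\Lambda\mathbf{\Phi}$, because $J_0'=-J_1$ and
$(xJ_1)'=xJ_0$.

Let $j_1$ be the first positive zero, let $j\to\infty$ through the zeros, and put
$N=\lfloor j/(3j_1)\rfloor$. Choose $(k_3,m_3,n_3)=(-N,1,1-N)$ and
\[
\lambda=\sqrt{j^2+\alpha^2N^2},\qquad \mu=\sqrt{j_1^2+\alpha^2},\qquad
\nu=-\sqrt{j^2+\alpha^2(N-1)^2}.
\]
For fixed $\alpha$,
\begin{equation}\label{detuning}
\frac{n_3}{\nu}-\frac{k_3}{\lambda}-\frac{m_3}{\mu}\ \longrightarrow\
\frac{2}{\sqrt{9j_1^2+\alpha^2}}-\frac{1}{\sqrt{j_1^2+\alpha^2}}.
\end{equation}
The limit is negative at $\alpha=j_1$ and positive at $\alpha=2j_1$. For each
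large $j$, the left side thus vanishes at some $\alpha\in(j_1,2j_1)$, which gives
(\ref{res}). For that $\alpha$ we have $j_1<\mu<3j_1$, $\lambda\geq j$ and
$0<\lambda+\nu\leq\alpha$, which gives (\ref{regime}). We do not claim that these
triads are isolated; isolation is an assumption in \cite{G-M-N} as well
(Hypothesis 3.3 there).
\medskip

{\bf The unit of time.} Normalize the eigenfields in $L^2$, so that
$|C_{kmn}|=|\int(\mathbf{u}\times\mathbf{v})\cdot\mathbf{\Phi}_m|$ with
$\mathbf{u}=\mathbf{\Phi}_k$ and $\mathbf{v}=\overline{\mathbf{\Phi}}_n$. One has
\[
(\lambda-\nu)\,\mathbf{u}\times\mathbf{v}
=\curl\mathbf{u}\times\mathbf{v}+\curl\mathbf{v}\times\mathbf{u}
=(\mathbf{u}\cdot\nabla)\mathbf{v}+(\mathbf{v}\cdot\nabla)\mathbf{u}
-\nabla(\mathbf{u}\cdot\mathbf{v}).
\]
Multiply by $\mathbf{\Phi}_m$ and integrate by parts. The three fields are
solenoidal and tangent to the wall, so
\begin{equation}
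(\lambda-\nu)\,|C_{kmn}|\leq2\,\|\nabla\mathbf{\Phi}_m\|_{L^\infty}.
\end{equation}
If $C_{kmn}\neq0$, the burst of Theorem \ref{main} therefore takes, in the time
variable of (\ref{euler}),
\[
\frac{T}{|C_{kmn}|}\ \geq\ (1+o(1))\,
\frac{s\ln\rho}{|q(0)|\,\|\nabla\mathbf{\Phi}_m\|_{L^\infty}} .
\]
Thus the small factor $1/\rho$ in (\ref{time}), and in the corresponding bounds
of \cite{G-M-N}, belongs to the rescaled time of (\ref{top}).

\end{document}
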